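\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\Xp}{\mathcal X_p}
\newcommand{\cinf}{c^*_{\inf}}
\newcommand{\csup}{c^*_{\sup}}
\newcommand{\eps}{\epsilon}

\title{The Spreading Speed Interval of Two Species Competition Systems with Nonlocal Dispersal in Periodic Habitats}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} We study invasion in monostable competition systems with nonlocal dispersal and coefficients periodic in time and space. Kong, Rawal and Shen attached an interval of spreading speeds to each direction and asked whether it is always a single point. We show that it is not, and we determine when it is. Let $\alpha$ be the speed of the leading edge of the invader and $\beta$ the speed of the rear edge of the resident, each in the absence of the other species. For coefficients that are H\"older continuous in space, there is a single speed if and only if $\alpha\ge\beta$. If $\alpha<\beta$, which can happen for every choice of kernels, an empty region opens and both ends of the interval are given by explicit formulas. For merely continuous coefficients there is exactly one further obstruction, pinning at speed zero, and it does occur. We also weaken the hypotheses of Kong, Rawal and Shen for linear determinacy, and we show that linear determinacy fails in every habitat once the invader competes strongly enough.

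\bigskip
\noindent{\bf Key words.} Competition system, nonlocal dispersal, periodic habitat, single spreading speed, pinning, linear determinacy.

\section{Introduction}

This paper studies how fast one species displaces another in the competition system
\begin{equation}\label{main}
\begin{cases}
u_t=\cD_1u+u\big(a_1(t,x)-b_1(t,x)u-c_1(t,x)v\big),\quad& x\in\RR^N,\\
v_t=\cD_2v+v\big(a_2(t,x)-b_2(t,x)u-c_2(t,x)v\big),& x\in\RR^N.
\end{cases}
\end{equation}
Here $\cD_k=d_k(\cK_k-I)$, $d_k>0$, and $\cK_k\phi(x)=\int\kappa_k(z)\phi(x+z)\,dz$. Each kernel $\kappa_k$ is $C^1$, has integral one, is positive in an open ball centered at $0$, and vanishes outside that ball. The kernels need not be equal or even. Let $\Xp$ be the space of continuous functions on $\RR\times\RR^N$ with period $T$ in $t$ and period $p_i$ in $x_i$. We assume

\medskip
\noindent{\bf (HB0)} {\it $a_k,b_k,c_k\in\Xp$ and $b_k,c_k>0$ for $k=1,2$.}
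\medskip

The components of a monotone system may spread at different speeds, so the general theory produces a slowest and a fastest speed \cite{WLL,LWL}. For constant coefficients, Fang and Zhao \cite{FZ14} proved that the two coincide in the nonlocal competition model. Kong, Rawal and Shen \cite{KRS} treated \eqref{main} with $\cD_1=\cD_2$ and introduced a spreading speed interval. They proved that it is bounded, and that it is a point when the coefficients do not depend on $x$ or satisfy certain inequalities that force linear determinacy. They left the general periodic case open \cite[Remark 3.6(3)]{KRS}. Their linear theory was carried over to traveling waves in \cite{BLS} and to cooperative systems in \cite{BSS}.

For random dispersal in one dimension, Yu and Zhao \cite{YZ} and Fang, Yu and Zhao \cite{FYZ} gave sufficient conditions for a single speed that do not involve linear determinacy. Their approach needs compactness, or at least contraction of a measure of noncompactness. For nonlocal dispersal this property was verified in \cite{FZ17} when the dispersal rates are large. Our aim is to settle the question of \cite{KRS} under its standing hypotheses alone.

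For $\nu\in S^{N-1}$ and $\mu\in\RR$, put $\cD_{k,\nu,\mu}\phi=e^{\mu x\cdot\nu}\cD_k(e^{-\mu x\cdot\nu}\phi)$. For $a\in\Xp$, let $\lambda_k(\nu,\mu,a)$ be the principal spectrum point of $-\partial_t+\cD_{k,\nu,\mu}+a$ on $\Xp$, that is, the supremum of the real parts of its spectrum. Write $\lambda_k(a)$ when $\mu=0$. If $\lambda_k(a)>0$, set
$$
s_k(\nu,a)=\min_{\mu>0}\frac{\lambda_k(\nu,\mu,a)}{\mu}.
$$
The remaining two standing hypotheses are also those of \cite{KRS}.

\medskip
\noindent{\bf (HB1)} {\it $\lambda_1(a_1)>0$ and $\lambda_2(a_2)>0$.}
\medskip

\noindent Under (HB1), system \eqref{main} has semitrivial solutions $E_1=(0,v^*)$ and $E_2=(u^*,0)$ with positive $u^*,v^*\in\Xp$.

\medskip
\noindent{\bf (HB2)} {\it $\lambda_1(a_1-c_1v^*)>0$ and $\lambda_2(a_2-b_2u^*)<0$. Moreover, every solution with nonnegative, continuous, spatially periodic data and $u(0,\cdot)\not\equiv0$ approaches $E_2$ uniformly as $t\to\infty$.}
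\medskip

Fix $\xi\in S^{N-1}$. We write $w=(u,v)$. Convergence {\it on} a region such as $x\cdot\xi\le ct$ always means uniform convergence there as $t\to\infty$. The next definition is \cite[Definition 1.1]{KRS}, expressed in the original variables.

\begin{definition}
A uniformly continuous pair $w_0=(u_0,v_0)$, and the solution starting from it, are called {\rm admissible} if
\begin{itemize}
\item $\delta\le u^*(0,\cdot)-u_0\le u^*(0,\cdot)$ and $\delta\le v_0\le v^*(0,\cdot)$ for some $\delta>0$;
\item $w_0(x)=E_1(0,x)$ for $x\cdot\xi\gg1$, and $\liminf_{x\cdot\xi\to-\infty}\min\{u_0(x),v^*(0,x)-v_0(x)\}>0$.
\end{itemize}
The {\rm spreading speed interval} $[\cinf,\csup]$ in the direction $\xi$ is given by
\begin{align*}
\cinf&=\sup\{c\,|\,w-E_2\to0\text{ on }x\cdot\xi\le ct\text{ for every admissible }w\},\\
\csup&=\inf\{c\,|\,w-E_1\to0\text{ on }x\cdot\xi\ge ct\text{ for every admissible }w\}.
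\end{align*}
\end{definition}

Our results involve the four numbers
$$
\bar c=s_1(\xi,a_1-c_1v^*),\qquad \alpha=s_1(\xi,a_1),\qquad \beta=-s_2(-\xi,a_2),\qquad \gamma=-\lambda_2(a_2-b_2u^*)>0 .
$$
Thus $\bar c$ is the speed predicted by linearization at $E_1$, and $\bar c<\alpha$. In the direction $\xi$, the leading edge of $u$ alone moves at speed $\alpha$, and the rear edge of $v$ alone moves at speed $\beta$. We also need the following notion.

\begin{definition}
A point $x\in\RR^N$ is a {\rm refuge} if the planar system
\begin{equation}\label{frozen}
p'=p(a_1-d_1-b_1p-c_1q),\qquad q'=d_2\cK_2v^*+q(a_2-d_2-b_2p-c_2q),
\end{equation}
with all coefficients evaluated at $(t,x)$, has a $T$-periodic solution with $0<p\le u^*(\cdot,x)$ and $0\le q\le v^*(\cdot,x)$.
\end{definition}

At a refuge the invader survives even if all other points are held by the resident. We can now state the main theorems.

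\begin{theorem}[Spreading speed interval]\label{thm1}
Assume (HB0)--(HB2), and let $\xi\in S^{N-1}$.
\begin{enumerate}
\item $\max\{\bar c,\min\{\alpha,\beta\}\}\le\cinf\le\alpha$.
\item If $\alpha<\beta$, then
\begin{equation}\label{formula}
\cinf=\alpha<\csup=\max_{\mu>0}\ \min\Big\{\alpha+\frac\gamma\mu,\ -\frac{\lambda_2(-\xi,\mu,a_2)}{\mu}\Big\}\le\beta .
\end{equation}
Moreover, every admissible solution tends to $(0,0)$ on $ct\le x\cdot\xi\le c't$ whenever $\cinf<c\le c'<\csup$.
\item If $\alpha\ge\beta$, then $\csup=\cinf$ when there is no refuge, and $\csup=\max\{\cinf,0\}$ when there is one.
\end{enumerate}
\end{theorem}

\begin{theorem}[Single spreading speed]\label{thm2}
Assume (HB0)--(HB2).
\begin{enumerate}
\item Let the coefficients be H\"older continuous in $x$, uniformly in $t$. Then
$$\cinf=\csup\quad\text{if and only if}\quad\alpha\ge\beta .$$
In particular, $\cinf=\csup$ in every direction if $d_1\int z\kappa_1(z)dz=d_2\int z\kappa_2(z)dz$ and $\int_0^T\min_xa_k(t,x)\,dt\ge0$ for $k=1,2$.
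\item Let the kernels be even, and let the coefficients be all independent of $t$ or all even in $x$. Then $\cinf=\csup$ in every direction.
\end{enumerate}
\end{theorem}

\begin{theorem}[Habitats with two speeds]\label{thm3}
\leavevmode
\begin{enumerate}
\item For any $N$, $\cD_1$ and $\cD_2$, there are smooth coefficients satisfying (HB0)--(HB2) for which $\cinf<0<\csup$ in the direction ${\bf e}_1$.
\item For $N=1$ and a suitable $\cD_1=\cD_2$, there are continuous time independent coefficients satisfying (HB0)--(HB2) for which $\alpha>\beta$ and $\cinf<0=\csup$ in the direction $\xi=1$.
\end{enumerate}
\end{theorem}

For linear determinacy we use one condition, in which $y^+=\max\{y,0\}$.

\medskip
\noindent{\bf (HL)} {\it There is a positive $T$-periodic $C^1$ function $\varrho(t)$ such that $c_1\le\varrho b_1$ and}
$$
(a_1-c_1v^*)-(a_2-c_2v^*)\ge\varrho'/\varrho+v^*(\varrho b_2-c_2)^+ .
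$$

\begin{theorem}[Linear determinacy]\label{thm4}
Assume (HB0)--(HB2), and let $\xi\in S^{N-1}$.
\begin{enumerate}
\item If $\cD_1=\cD_2$ and (HL) holds, then $\cinf=\csup=\bar c$.
\item Replace $b_2$ by $Kb_2$ with $K\ge1$. This preserves (HB0)--(HB2), $\bar c$ and $\alpha$. The speed $\cinf$ is nondecreasing and left continuous in $K$, and it tends to $\alpha$ as $K\to\infty$. Hence the set of $K$ with $\cinf=\bar c$ is empty or a compact interval $[1,K^*]$.
\end{enumerate}
\end{theorem}

Some comments are in order. First, Theorem \ref{thm3}(1) answers the question of \cite{KRS} in the negative, even for one common even kernel. Theorem \ref{thm3}(2) shows that H\"older continuity cannot be dropped from Theorem \ref{thm2}(1). Theorems \ref{thm1}(1) and \ref{thm2}(1) contain Theorems 1.3 and 1.4 of \cite{KRS}.

Second, the closest earlier criterion is that of \cite{YZ} for random dispersal. In our notation it requires $\alpha>\beta$ together with $\limsup_{\mu\to0^+}\lambda_2(\xi,\mu,a_2-c_2v^*)/\mu\le\alpha$. We need no such second condition, we cover $\alpha=\beta$, and we prove the converse.

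Third, Theorem \ref{thm4}(1) contains \cite[Theorem 1.5]{KRS}. Let $\Delta$ be the left side of the inequality displayed in (HL). That theorem assumes $b_2u^*\ge c_2v^*$, which we do not need, and one of two further conditions. The first is $b_k\ge c_k$ for $k=1,2$ and $\Delta\ge(b_2-c_2)v^*$, which gives (HL) with $\varrho=1$. The second is $\Delta\ge(\varrho_kb_2-c_2)v^*$ for $k=1,2$, where $\varrho_k=\max c_k/\min b_k$. Since $\varrho_2b_2\ge c_2$, it gives (HL) with $\varrho=\varrho_1$. For failure of linear determinacy with random dispersal, see \cite{HH,WWO}.

Finally, we indicate the origin of the methods. The recursion in Lemma \ref{barrier} and its truncation are due to Weinberger \cite{W02}. Excluding the intermediate state $(0,0)$ by comparison with a single species follows \cite{FZ14,YZ}. Without compactness this gives information only almost everywhere, and Lemmas \ref{mean}--\ref{refuge} supply the passage to uniform convergence. Formula \eqref{formula} is an instance of the nonlocal pulling known for reaction-diffusion equations \cite{HS,GL,LWY}. Pinning by nonlocal dispersal is familiar in bistable equations \cite{BFRW}.

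Section 2 gathers preliminary results. Theorems \ref{thm1} and \ref{thm2} are proved in Section 3, Theorem \ref{thm3} in Section 4, and Theorem \ref{thm4} in Section 5. Section 6 lists what remains open.

\section{Preliminary Results}

Let $\Lambda$ be the lattice of spatial periods and $D$ the diameter of a period cell. For each unit vector $\nu$, every closed interval of length $D$ contains $\ell\cdot\nu$ for some $\ell\in\Lambda$. We put $\chi(s)=\min\{1,(-s)^+\}$, and $B_R(x)$ denotes a ball. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Principal spectrum points}

A {\it test function} is a positive $\phi\in\Xp$ with $\phi_t\in\Xp$.

\begin{proposition}\label{spec}
Let $\cL_\mu=-\partial_t+\cD_{k,\nu,\mu}+a$ and $\lambda(\mu)=\lambda_k(\nu,\mu,a)$.
\begin{enumerate}
\item If a test function satisfies $\cL_\mu\phi\le r\phi$, then $\lambda(\mu)\le r$. The same holds with both inequalities reversed.
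\item For each $\eps>0$ there is a test function with $|\cL_\mu\phi-\lambda(\mu)\phi|\le\eps\phi$.
\item $\lambda(\mu)$ is nondecreasing in $a$, and adding a constant to $a$ adds that constant to $\lambda(\mu)$. It is convex in $\mu\in\RR$, $\lambda(\mu)/\mu\to\infty$ as $\mu\to\infty$, and $\lambda(\mu)\ge\max_x\frac1T\int_0^Ta(t,x)dt-d_k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Rescaling time, we may take $d_k=1$. We use two facts from \cite{RS,RSZ}, stated as Propositions 2.2--2.4 in \cite{KRS}. The number $\lambda(\mu)$ is the exponential growth rate of the norm of the evolution operator of $Z_t=\cD_{k,\nu,\mu}Z+aZ$ on continuous periodic functions. Also, $a$ is a uniform limit of coefficients whose principal spectrum points are eigenvalues with positive eigenfunctions and converge to $\lambda(\mu)$. The first fact and comparison give (1), and the second gives (2).

The dependence on $a$ follows from (1) and (2). For convexity, apply (1) to a weighted geometric mean of two functions from (2), and use the arithmetic-geometric mean inequality under the integral. The test function $1$ gives superlinear growth. For the last inequality, divide (2) by $\phi$, drop the integral term, and average in $t$.
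\end{proof}

\subsection{Basic properties of solutions}

We regard \eqref{main} as an ordinary differential equation in the space of bounded Borel functions with the supremum norm. Write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\le\tilde u$ and $v\ge\tilde v$, and let $\vee$ and $\wedge$ be the pointwise maximum and minimum for this order. Nonnegative solutions preserve $\preceq$. This and the other comparisons below follow from Gronwall's inequality, applied to the supremum of the part of the difference that has the wrong sign. That part is bounded in all our applications.

Let $\Sigma$ be the set of Borel pairs $w_0$ with $E_1(0,\cdot)\preceq w_0\preceq E_2(0,\cdot)$. The time $T$ map $Q:\Sigma\to\Sigma$ is order preserving, commutes with translations by $\Lambda$, and preserves uniform continuity. The next lemma is a form of \cite[Lemma 3.2]{KRS}.

\begin{lemma}\label{local}
Let $w$ and $\tilde w$ be bounded solutions on $[0,\tau]$ of \eqref{main}, or of a scalar equation $Z_t=\cD_kZ+g(t,x,Z)$ with $g$ Lipschitz in $Z$. Allow an additional source term $f$ in the equation for $\tilde w$. Then, for $0\le t\le\tau$,
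$$
|w-\tilde w|(t,x)\le\int F(x+z)\,\Pi(dz),\qquad F=|w-\tilde w|(0,\cdot)+\int_0^\tau|f(t,\cdot)|\,dt .
$$
The finite measure $\Pi$ depends only on $\tau$, the dispersal, and the Lipschitz constant of the reaction on the range of the solutions. It is a point mass at $0$ plus an absolutely continuous measure, and it has all exponential moments.
\end{lemma}

\begin{proof}
With $\mathcal A=d_1\cK_1+d_2\cK_2+CI$ we have $|w-\tilde w|(t)\le F+\int_0^t\mathcal A|w-\tilde w|$. Iteration gives $|w-\tilde w|(t)\le e^{\tau\mathcal A}F$.
\end{proof}

In particular, $Q$ is continuous under pointwise convergence, and changing the data on a null set changes the solution only on that set.

For data in $\Sigma$ we have $u_t\ge d_1\cK_1u-Cu$, and therefore $u(t)\ge e^{-Ct}e^{td_1\cK_1}u(0)$. High convolution powers of $\kappa_1$ are bounded below on any given ball. So for $R>0$ and $0<t_1\le t_2$ there is $\sigma>0$, independent of $b_2$, such that
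\begin{equation}\label{pos}
u(t,x)\ge\sigma\int_{B_R(x)}u(0,\cdot)\qquad(t_1\le t\le t_2).
\end{equation}
An inequality of the same form holds for $v$.

\subsection{Single species equations}

The following is \cite[Theorem E]{RS} and \cite[Theorem 4.1]{RSZ}; see also \cite[Propositions 2.7 and 2.9]{KRS}.

\begin{proposition}\label{single}
Let $a,b\in\Xp$, $b>0$ and $\lambda_k(a)>0$. The equation $Z_t=\cD_kZ+Z(a-bZ)$ has a unique positive solution $Z^*\in\Xp$. It attracts uniformly every solution with nonnegative, nonzero, continuous periodic data.

Let $Z(0,\cdot)\ge0$ be bounded and uniformly continuous, vanish for $x\cdot\nu\gg1$, and have positive lower limit as $x\cdot\nu\to-\infty$. Then $Z-Z^*\to0$ on $x\cdot\nu\le ct$ for $c<s_k(\nu,a)$, and $Z\to0$ on $x\cdot\nu\ge ct$ for $c>s_k(\nu,a)$.
\end{proposition}

We shall use this through a statement that can be iterated at arbitrarily small amplitudes.

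\begin{lemma}\label{growth}
Let $a\in\Xp$ and $b_0>0$, and let $s,r\in\RR$ satisfy $\lambda_k(\nu,\mu,a)-s\mu>r$ for all $\mu\ge0$. Then there are $\tau\in T\NN$ and $R,\eps>0$ with the following property. Let $y\in\RR$ and $0\le\eta\le\eps$, and let $Z\ge0$ be bounded with
$$Z_t\ge\cD_kZ+Z(a-b_0Z-h)\quad\text{on }[0,\tau]\times\RR^N,\qquad 0\le h\le b_0 .$$
Suppose that $Z(0,x)\ge\eta$ for $x\cdot\nu\le y$, and that $\int_0^\tau h(t,x)\,dt\le\eps$ for $x\cdot\nu\le y+R$. Then $Z(\tau,x)\ge e^{r\tau}\eta$ for $x\cdot\nu\le y+s\tau$.
\end{lemma}

\begin{proof}
The hypothesis gives $\lambda_k(a-r)>0$ and $s_k(\nu,a-r)>s$. Apply Proposition \ref{single} with growth rate $a-r$, with $b=1$, and with datum $\sigma\chi(x\cdot\nu)$, where $\sigma=\frac13\min Z^*$. For some $\tau\in T\NN$, the solution at time $\tau$ is at least $2\sigma$ for $x\cdot\nu\le s\tau+D$. Let $Y$ solve $Y_t=\cD_kY+aY$ with datum ${\bf 1}_{\{x\cdot\nu\le y\}}$. Comparison and a lattice translation give $Y(\tau,x)\ge2e^{r\tau}$ for $x\cdot\nu\le y+s\tau$, whatever $y$ is.

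Let $\tilde Y$ solve $\tilde Y_t=\cD_k\tilde Y+\tilde Y(a-b_0\eta\tilde Y-h)$ with the same datum as $Y$. Then $0\le\tilde Y\le Y\le C$ and $Z\ge\eta\tilde Y$. By Lemma \ref{local}, for $x\cdot\nu\le y+s\tau$,
$$(Y-\tilde Y)(\tau,x)\le C\eps+C\,\Pi\{|z|>R-|s|\tau\}.$$
This is at most $e^{r\tau}$ when $\eps$ is small and $R$ is large.
\end{proof}

By periodicity, the lemma applies on each interval $[jT,jT+\tau]$.

\section{Spreading Speeds and the Proofs of Theorems \ref{thm1} and \ref{thm2}}

Throughout this section (HB0)--(HB2) hold and $\xi$ is fixed. We begin with several lemmas. Part (1) of the first is essentially \cite[Lemma 3.4]{KRS}.

\begin{lemma}\label{conv}
Let $w$ be an admissible solution, and let $\tau\in T\NN$, $\eta>0$ and $c,y\in\RR$.
\begin{enumerate}
\item If $u(n\tau,x)\ge\eta$ for $x\cdot\xi\le y+cn\tau$ and all large $n$, then $c\le\cinf$.
\item If $u\to0$ on $x\cdot\xi\ge ct$, and $v(n\tau,x)\ge\eta$ for $x\cdot\xi\ge cn\tau$ and all large $n$, then $w-E_1\to0$ on $x\cdot\xi\ge c't$ for every $c'>c$.
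\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\eta$ small. For (1), let $\tilde w$ be the solution with datum $(\eta,v^*(0,\cdot))$. Given $\eps>0$, (HB2) provides $t_\eps$ with $|\tilde w-E_2|\le\eps$ for $t\ge t_\eps$. For large $t$, choose $n$ with $t_\eps\le t-n\tau<t_\eps+\tau$. The datum $w(n\tau)\wedge\tilde w(0)$ equals $\tilde w(0)$ for $x\cdot\xi\le y+cn\tau$. If $c'<c$, the distance from $\{x\cdot\xi\le c't\}$ to the complement of this half space tends to infinity. By Lemma \ref{local} and comparison, $|w-E_2|\le2\eps$ for $x\cdot\xi\le c't$ and large $t$.

Now let $w'$ be any admissible solution. The same argument shows that, for suitable $n$, $w'(nT)$ is as close to $E_2(0,\cdot)$ as we wish on some half space $x\cdot\xi\le y'$. Hence $w'(nT,\cdot)\succeq w(0,\cdot+\ell)$ for some $n$ and some $\ell\in\Lambda$. So $w'-E_2\to0$ on $x\cdot\xi\le c't$ for every $c'<c$, which proves (1).

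For (2), argue as in the first paragraph with $\tilde w(0)=(0,\eta)$, for which $\tilde w-E_1\to0$. The datum $w(n\tau)\vee\tilde w(0)$ differs from $\tilde w(0)$ by $o(1)$ for $x\cdot\xi\ge cn\tau$.
\end{proof}

The component $u$ lies between the solutions of the logistic equations with growth rates $a_1-c_1v^*$ and $a_1$. Proposition \ref{single} and Lemma \ref{conv} therefore give, for admissible solutions,
\begin{equation}\label{easy}
\bar c\le\cinf\le\alpha,\qquad u\to0\ \text{ on }x\cdot\xi\ge ct\ \text{ for every }c>\alpha .
\end{equation}

For $0\le\theta\le1$, put $\omega_\theta=(\theta u^*(0,\cdot),(1-\theta)v^*(0,\cdot))$. For $0<\theta<1$ and $y\in\RR$, define the admissible datum
$$\Phi^y(x)=\omega_0(x)+\chi(x\cdot\xi-y)\big(\omega_\theta(x)-\omega_0(x)\big).$$
Every admissible datum is $\preceq\Phi^y$ for suitable $\theta$ and $y$.

\begin{lemma}\label{barrier}
Let $c>\cinf$ and $0<\theta<1$. There are $A^y=(U^y,V^y)\in\Sigma$, $y\in\RR$, nondecreasing in $y$ for $\preceq$, such that
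\begin{equation}\label{cov}
A^y(x+\ell)=A^{y-\ell\cdot\xi}(x)\quad(\ell\in\Lambda),\qquad A^y=\Phi^y\vee QA^{y-cT}.
\end{equation}
The pointwise limit $A^{-\infty}=(U^{-\infty},V^{-\infty})$ as $y\to-\infty$ has $U^{-\infty}=0$ a.e. If $c<\alpha$, then also $V^{-\infty}=v^*(0,\cdot)$ a.e.
\end{lemma}

\begin{proof}
Set $A_0^y=\Phi^y$ and $A_{j+1}^y=\Phi^y\vee QA_j^{y-cT}$. These functions are uniformly continuous, are nondecreasing in $j$ and in $y$, and satisfy the first identity in \eqref{cov}. Their pointwise limits $A^y$ satisfy \eqref{cov}. Consequently $A^{-\infty}$ is a periodic fixed point of $Q$.

Suppose that $U^{-\infty}$ is not zero a.e. Then $\inf U^{-\infty}>0$ by \eqref{pos}. By (HB2) and comparison, $A^{-\infty}=\omega_1$, and so $A^y=\omega_1$ for all $y$. By Dini's theorem, $QA_j^{-D-cT}\to\omega_1$ uniformly for $|x|\le D$. Fix $\theta'\in(\theta,1)$. Lattice translations and monotonicity in $y$ give an index $J$ such that
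\begin{equation}\label{above}
QA_J^{y-cT}(x)\succeq\omega_{\theta'}(x)\quad\text{whenever }x\cdot\xi\le y .
\end{equation}
For $L>1$, introduce the cut-off $\mathcal C^yw=\omega_0+\chi(x\cdot\xi-y-L)(w-\omega_0)$ and the truncated recursion
$$\tilde A_0^y=\Phi^y,\qquad \tilde A_{j+1}^y=\Phi^y\vee\mathcal C^yQ\tilde A_j^{y-cT}.$$
It is again nondecreasing in $j$. By induction on $j$ and Lemma \ref{local}, for each $j$ and $R$ we have $\tilde A_j^y-A_j^y\to0$ as $L\to\infty$, uniformly over all $(x,y)$ with $x\cdot\xi\le y+R$. The same is then true of $Q\tilde A_j^{y-cT}-QA_j^{y-cT}$. For large $L$, \eqref{above} thus gives $\mathcal C^yQ\tilde A_J^{y-cT}\succeq\Phi^y$ for all $y$. Hence
$$\tilde A_J^y\preceq\tilde A_{J+1}^y=\mathcal C^yQ\tilde A_J^{y-cT}\preceq Q\tilde A_J^{y-cT},$$
and $Q^n\tilde A_J^0\succeq\tilde A_J^{cnT}\succeq\Phi^{cnT}$ for all $n$.

The datum $\tilde A_J^0$ is admissible. Indeed, it lies above $\Phi^0$ and equals $\omega_0$ for $x\cdot\xi\ge L$. Its components stay away from those of $\omega_1$, because $v_t\ge-Cv$ and $(u^*-u)_t\ge-C(u^*-u)$ for all data in $\Sigma$. Lemma \ref{conv}(1) now gives $c\le\cinf$, a contradiction. So $U^{-\infty}=0$ a.e.

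It follows that the solution with datum $A^{-\infty}$ agrees a.e.\ with the solution with datum $(0,V^{-\infty})$. By \eqref{pos} and Proposition \ref{single}, either $V^{-\infty}=v^*(0,\cdot)$ a.e.\ or $V^{-\infty}=0$ a.e. Suppose that the latter holds and that $c<c'<\alpha$. Since $V^0\le V^{-\infty}$, the solution with datum $A^0$ agrees a.e.\ with the one with datum $(U^0,0)$. As $Q^nA^0\preceq A^{cnT}$, Proposition \ref{single} gives $U^{cnT}\ge\frac12\min u^*$ a.e.\ in $\{x\cdot\xi\le c'nT\}$ for large $n$. Given $y$, take $n$ large and $\ell\in\Lambda$ with $y-D\le cnT-\ell\cdot\xi\le y$. Then $U^y(x)\ge U^{cnT}(x+\ell)\ge\frac12\min u^*$ for a.e.\ $x\in B_1(0)$. This contradicts $U^{-\infty}=0$ a.e.
\end{proof}

The next lemma turns this information into a decay rate. Put
$$m=\max_x\frac1T\int_0^T(a_1-c_1v^*)(t,x)\,dt-d_1 .$$
If $m>0$, then $\bar c>0$ by Proposition \ref{spec}(3).

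\begin{lemma}\label{mean}
Let $c>\cinf$ and let $w$ be admissible. There are $\mu,C>0$ such that
\begin{equation}\label{meandecay}
\int_{B_1(x)}u(t,\cdot)\le Ce^{-\mu(x\cdot\xi-ct)}\qquad(t\ge0,\ x\in\RR^N).
\end{equation}
If $m>0$, then $\mu$ may be any number in $(0,m/c)$. If $c<\alpha$, then moreover $\int_{B_1(x)}(v^*-v)(t,\cdot)\to0$ as $x\cdot\xi-ct\to\infty$, uniformly in $t\ge0$.
\end{lemma}

\begin{proof}
Choose $\theta$ and $y_0$ with $w(0)\preceq\Phi^{y_0}$. Then $w(nT)\preceq A^{y_0+cnT}$. Choose $r>0$ and $s<c$ such that $\lambda_1(\xi,\mu',a_1-c_1v^*)-s\mu'>r$ for all $\mu'\ge0$. By (HB2) and convexity, this holds for small $r$ and very negative $s$. If $m>0$, we may take $s=0$ and any $r\in(0,m)$. Define
$$M(\rho)=\inf\{U^y(x)\,|\,x\cdot\xi-y\le\rho\}.$$
This function is bounded and nonincreasing, and $M(\infty)=0$ by Lemma \ref{barrier}. Apply Lemma \ref{growth} with $a=a_1-c_1v^*$ and $h=0$ to the first component of the solution with datum $A^y$. At time $\tau$ this component is at most $U^{y+c\tau}$. Since $y$ is arbitrary,
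$$M\big(\rho-(c-s)\tau\big)\ge e^{r\tau}\min\{M(\rho),\eps\}.$$
Therefore $M(\rho)\le Ce^{-\mu\rho}$ with $\mu=r/(c-s)$.

Fix $(x,y)$, and let $(x',y')$ satisfy $x'\cdot\xi-y'\le x\cdot\xi-y-cT-D$. By \eqref{cov}, we may translate $(x',y')$ so that $|x'-x|\le D$, without changing $U^{y'}(x')$ or $x'\cdot\xi-y'$. Then $y'\ge y+cT$, and \eqref{pos} gives $U^{y'}(x')\ge U^{y+cT}(x')\ge\sigma\int_{B_1(x)}U^y$. Taking the infimum over $(x',y')$,
$$\int_{B_1(x)}U^y\le\sigma^{-1}M(x\cdot\xi-y-cT-D)\le Ce^{-\mu(x\cdot\xi-y)}.$$
This proves \eqref{meandecay} at the times $nT$. The other times follow from $u(nT+t)\le e^{Ct}e^{td_1\cK_1}u(nT)$.

If $c<\alpha$, then Lemma \ref{barrier} and dominated convergence give $\int_{B_1(x)}|A^y-\omega_0|\to0$ as $x\cdot\xi-y\to\infty$. This is the last assertion at the times $nT$, and Lemma \ref{local} extends it to all times.
\end{proof}

We next look at a solution at one fixed point $x$. The function $\zeta=1-v/v^*\in[0,1]$ satisfies
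$$\zeta_t=-\frac{d_2\cK_2v^*}{v^*}\,\zeta+\frac{d_2\cK_2(v^*-v)}{v^*}+(1-\zeta)(b_2u-c_2v^*\zeta).$$
Hence there is a constant $g_0>0$ such that
\begin{equation}\label{zeta}
\zeta_t\le-g_0\zeta+C\big(u+\cK_2(v^*-v)\big).
\end{equation}
Let $P_x$ be the time $T$ map of \eqref{frozen} on the closed quadrant. It preserves $\preceq$ and fixes $E_1(0,x)$. Since $\cK_1u\ge0$ and $\cK_2v\le\cK_2v^*$, we have
\begin{equation}\label{PQ}
(Qw_0)(x)\succeq P_x(w_0(x))\qquad(w_0\in\Sigma).
\end{equation}
In particular, $P_x^nE_2(0,x)$ decreases to a fixed point $\bar w_x=(\bar p,\bar q)$. It is the largest fixed point between $E_1(0,x)$ and $E_2(0,x)$. There are two cases.
\begin{itemize}
\item If $x$ is not a refuge, then $\bar p=0$. The computation leading to \eqref{zeta}, now without the integral term, gives $\bar w_x=E_1(0,x)$.
\item If $x$ is a refuge, then $0<\bar p<u^*(0,x)$ and $\bar q>0$. The last two inequalities follow from $(u^*-p)'\ge d_1\cK_1u^*-C(u^*-p)$ and $q'\ge d_2\cK_2v^*-Cq$.
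\end{itemize}

\begin{lemma}\label{uniform}
Let $\cinf<c<\alpha$. If $c>0$, or if there is no refuge, then $\csup\le c$.
\end{lemma}

\begin{proof}
Let $w$ be admissible and $c'>c$. We show that $w-E_1\to0$ on $x\cdot\xi\ge c't$. By Lemma \ref{mean}, $\cK_1u\le Ce^{-\mu(x\cdot\xi-ct)}$, and $\cK_2(v^*-v)\to0$ as $x\cdot\xi-ct\to\infty$.

Assume first that $c>0$. Lemma \ref{mean} allows us to choose $\mu$ with $\mu c'>m$. Fix a small $\eta>0$, and let $t_1$ be large and $x\cdot\xi\ge c't_1$. Then $w(0,x)=E_1(0,x)$, and $x\cdot\xi-ct\ge(c'-c)t_1$ for $0\le t\le t_1$. So $\cK_2(v^*-v)(t,x)\le\eta$ for these $t$. As long as $u(\cdot,x)\le\eta$, \eqref{zeta} gives $\zeta\le C_1\eta$, and thus
$$u_t\le d_1\cK_1u+(a_1-c_1v^*-d_1+C_2\eta)u,$$
with $C_1$ and $C_2$ independent of $\eta$. For such $t\le t_1$,
$$
u(t,x)\le C\int_0^te^{(m+C_2\eta)(t-s)}e^{-\mu(x\cdot\xi-cs)}ds\le Ct_1\exp\big[(\max\{m+C_2\eta,\mu c\}-\mu c')t_1\big].
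$$
Choose $\eta$ with $m+C_2\eta<\mu c'$. Then the right side tends to $0$ as $t_1\to\infty$. So $u(\cdot,x)$ does not reach $\eta$ on $[0,t_1]$, and the bound holds on the whole interval. By \eqref{zeta}, $\zeta(t_1,x)$ also tends to $0$ uniformly.

Assume now that there is no refuge. Let $t_n\to\infty$ and $x_n\cdot\xi\ge c't_n$, and put $j_n=\lfloor t_n/T\rfloor$. Along a subsequence, $x_n\to x_\infty$ modulo $\Lambda$, and the equi-Lipschitz functions $w(j_nT+\cdot,x_n)$ converge locally uniformly on $\RR$. The limit $w_\infty$ solves \eqref{frozen} at $x_\infty$ and lies between $E_1$ and $E_2$. Thus $w_\infty(0)\preceq P_{x_\infty}^jE_2(0,x_\infty)$ for every $j$, and so $w_\infty(0)=E_1(0,x_\infty)$. Hence $(w-E_1)(t_n,x_n)\to0$ along the subsequence, which suffices.
\end{proof}

\begin{lemma}\label{refuge}
If there is a refuge, then $\csup\ge0$. If in addition the coefficients are H\"older continuous in $x$, uniformly in $t$, then $\cinf\ge0$.
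\end{lemma}

\begin{proof}
Let $x_0$ be a refuge, and write $\bar w=\bar w_{x_0}$. For $\theta$ near $1$ and $y$ large, $\Phi^y(x)\succeq\bar w$ for all $x$ near $x_0$. By \eqref{PQ}, the solution with datum $\Phi^y$ satisfies $w(nT,x)\succeq P_x^n\bar w$ at these points. In particular $u(nT,x_0)\ge\bar p$, so $\csup\ge0$.

The linearization of \eqref{frozen} along the orbit of $\bar w$ has negative off-diagonal entries. By the Perron--Frobenius theorem, the spectral radius of $DP_{x_0}(\bar w)$ is an eigenvalue with an eigenvector ${\bf v}\in(0,\infty)\times(-\infty,0)$. Suppose that it exceeds $1$. For small $\delta>0$, the point $w_\delta=\bar w+\delta{\bf v}$ then satisfies $w_\delta\preceq P_{x_0}w_\delta$ and $w_\delta\preceq E_2(0,x_0)$. This gives $w_\delta\preceq P_{x_0}^nE_2(0,x_0)\to\bar w$, which is impossible. So the spectral radius is at most $1$.

Let $\eps>0$, and let $\vartheta\in(0,1]$ be the H\"older exponent. In a suitable norm, $P_{x_0}$ is $e^\eps$-Lipschitz on a small ball around $\bar w$. Since $\cK_2v^*$ is Lipschitz in $x$, we also have $|P_x-P_{x_0}|\le C|x-x_0|^\vartheta$ on this ball. By induction,
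$$|P_x^n\bar w-\bar w|\le Cne^{\eps n}|x-x_0|^\vartheta$$
as long as the right side is less than the radius of the ball. For large $n$, it follows that $u(nT,x)\ge\bar p/2$ when $|x-x_0|\le e^{-2\eps n/\vartheta}$. As $\eps$ is arbitrary, $\int_{B_1(x_0)}u(nT,\cdot)$ does not decay exponentially in $n$. By \eqref{meandecay}, no $c>\cinf$ is negative.
\end{proof}

The last two lemmas locate the rear edge of $v$. Put $H(\mu)=\lambda_2(-\xi,\mu,a_2)$ and
$$\Gamma(s)=\max_{\mu>0}\min\{s+\gamma/\mu,\,-H(\mu)/\mu\}.$$
The maximum exists because $-H(\mu)/\mu\to-\infty$ as $\mu\to0^+$ and as $\mu\to\infty$. Since $\beta=\max_{\mu>0}(-H(\mu)/\mu)$, we have $\Gamma(s)\le\beta$ for all $s$, and $\Gamma(s)>s$ for $s<\beta$.

\begin{lemma}\label{vupper}
If $w$ is admissible and $c<\Gamma(\cinf)$, then $v\to0$ on $x\cdot\xi\le ct$. In particular, $\csup\ge\Gamma(\cinf)$.
\end{lemma}

\begin{proof}
We may assume that $c\ge\cinf$. Choose $\mu>0$, $c''>c$ and $c'<\cinf$ such that $H(\mu)<-c''\mu$ and $\delta:=\mu(c''-c')<\gamma$. Note that $\delta>0$. For small $\eps>0$ there are test functions with
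$$
(-\partial_t+\cD_2+a_2-b_2u^*)\phi\le-(\delta+\eps)\phi,\qquad(-\partial_t+\cD_{2,-\xi,\mu}+a_2)\psi\le-(c''\mu+\eps)\psi .
$$
The function $\bar v=e^{-\delta t}\phi+Le^{\mu(x\cdot\xi-c''t)}\psi$ satisfies
$$
e^{\delta t}(\partial_t-\cD_2-a_2+b_2u)\bar v\ge\big(\eps-b_2(u^*-u)\big)\phi+\eps Le^{\mu(x\cdot\xi-c't)}\psi .
$$
Since $c'<\cinf$, the first term on the right is nonnegative for $x\cdot\xi\le c't$ and $t\ge t_0$, with $t_0$ large. For $x\cdot\xi\ge c't$, the second term dominates it if $L$ is large. So $\bar v$ is a supersolution, for $t\ge t_0$, of a linear equation of which $v$ is a subsolution. As $\inf\bar v(t_0,\cdot)>0$, we obtain $v\le C\bar v$. Finally, $\bar v\to0$ on $x\cdot\xi\le ct$.
\end{proof}

\begin{lemma}\label{vlower}
$\csup\le\max\{\alpha,\Gamma(\alpha)\}$.
\end{lemma}

\begin{proof}
Let $c>\max\{\alpha,\Gamma(\alpha)\}$ and let $w$ be admissible. If $0<\mu\le\gamma/(c-\alpha)$, then $\alpha+\gamma/\mu\ge c>\Gamma(\alpha)$, which forces $-H(\mu)/\mu<c$. Also $H(0)>0$. By continuity, there are $\alpha'\in(\alpha,c)$ and $\gamma'>\gamma$ such that
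$$H(\mu)+c\mu>0\quad\text{for }0\le\mu\le\mu_0:=\gamma'/(c-\alpha').$$
We claim that, for some $\hat c>c$,
$$H(\mu)+\hat c\mu>r:=(\hat c-c)\mu_0\quad\text{for all }\mu\ge0 .$$
If the convex function $H(\mu)+c\mu$ has a negative subgradient at $\mu_0$, take $c-\hat c$ to be that subgradient. Otherwise the function has a positive minimum on $[0,\infty)$, and any $\hat c>c$ close to $c$ will do.

Let $\tau,R,\eps$ be given by Lemma \ref{growth} for $k=2$, $\nu=-\xi$, $a=a_2$, $s=-\hat c$, this $r$, and $b_0$ large. We have $v_t\ge\cD_2v+v(a_2-b_2u^*-c_2v)$ and $\inf v(0,\cdot)>0$. For a suitable $\phi$ from Proposition \ref{spec}(2), small multiples of $e^{-\gamma't}\phi$ are subsolutions of the corresponding equation. Hence $v\ge\eta e^{-\gamma't}$ everywhere, for some $\eta\in(0,\eps]$.

Given a large integer $n$, let $j$ be the least integer for which
$$\Theta:=(\hat c-c)(n-j)-(c-\alpha')j\le0 .$$
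Then $j\le n$, $\Theta>-(\hat c-\alpha')$, and $j\to\infty$ as $n\to\infty$. Start at time $j\tau$ from the bound $v\ge\eta e^{-\gamma'j\tau}$ on $x\cdot\xi\ge\alpha'j\tau$, and apply Lemma \ref{growth} $n-j$ times with $h=b_2u$. The amplitudes increase to
$$\eta e^{(r(n-j)-\gamma'j)\tau}=\eta e^{\mu_0\Theta\tau},$$
so they never exceed $\eps$. The regions in which $h$ must be small lie in $\{t\ge j\tau,\ x\cdot\xi\ge\alpha't-C\}$, where $u$ is uniformly small by \eqref{easy}. We conclude that
$$v(n\tau,x)\ge\eta e^{-\mu_0(\hat c-\alpha')\tau}\quad\text{for }x\cdot\xi\ge\big(\alpha'j+\hat c(n-j)\big)\tau=(cn+\Theta)\tau .$$
Since $\Theta\le0$, Lemma \ref{conv}(2) gives $\csup\le c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
(1) By \eqref{easy}, it remains to exclude $\cinf<\min\{\alpha,\beta\}$. In that case we could choose $\cinf<c<c'<\min\{\alpha,\Gamma(\cinf)\}$. On the balls $B_1(c't\xi)$, Lemma \ref{vupper} gives $v\to0$, while Lemma \ref{mean} gives $v^*-v\to0$ in the mean. This is a contradiction.

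(2) Part (1) gives $\cinf=\alpha$, and $\alpha<\Gamma(\alpha)\le\beta$. Lemmas \ref{vupper} and \ref{vlower} give $\csup=\Gamma(\alpha)$. Extinction between the two fronts follows from \eqref{easy} and Lemma \ref{vupper}.

(3) Let $c_0=\cinf$ if there is no refuge, and $c_0=\max\{\cinf,0\}$ if there is one. By Lemma \ref{refuge}, $\csup\ge c_0$. If $c_0<\alpha$, Lemma \ref{uniform} applies to every $c\in(c_0,\alpha)$ and gives $\csup\le c_0$. If $c_0\ge\alpha$, then Lemma \ref{vlower} and $\Gamma(\alpha)\le\beta\le\alpha$ give $\csup\le\alpha\le c_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
(1) The equivalence follows from Theorem \ref{thm1} and Lemma \ref{refuge}. Under the additional conditions, $s=-d_k\int\kappa_k(z)\,z\cdot\xi\,dz$ does not depend on $k$. A test function depending only on $t$ gives, for all real $\mu$,
$$\lambda_k(\xi,\mu,a_k)\ge d_k\int\kappa_k(z)(e^{-\mu z\cdot\xi}-1)\,dz+\frac1T\int_0^T\min_xa_k\,dt\ge s\mu .$$
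Hence $\beta\le s\le\alpha$.

(2) By uniqueness, $v^*$ has the same symmetry as the coefficients. Let $(k,a)$ be $(1,a_1-c_1v^*)$ or $(2,a_2)$. We claim that $\lambda_k(\xi,\mu,a)$ is even in $\mu$. If $a$ is even in $x$, this follows by reflection. If $a$ is independent of $t$, take $\phi_\pm$ from Proposition \ref{spec}(2) for $\pm\mu$. The operators $\cD_{k,\xi,\pm\mu}$ are adjoint to each other on periodic functions. Integrating $\phi_-(-t,x)\,\cL_\mu\phi_+(t,x)$ over a period cell in $(t,x)$ therefore gives $|\lambda_k(\xi,\mu,a)-\lambda_k(\xi,-\mu,a)|\le2\eps$. This proves the claim.

By convexity, $\lambda_k(\pm\xi,\mu,a)\ge\lambda_k(a)>0$. So $\beta<0<\bar c\le\cinf\le\alpha$, and Theorem \ref{thm1}(3) applies.
\end{proof}

\section{Habitats with Two Speeds and the Proof of Theorem \ref{thm3}}

In the first example, the favorable patches of the two species travel in opposite directions and carry the populations apart.

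\begin{proof}[Proof of Theorem \ref{thm3}(1)]
Let $\nu_1={\bf e}_1$ and $\nu_2=-{\bf e}_1$. For each $k$ we construct $a_k$ with $\lambda_k(a_k)>0$ and $s_k(\nu_k,a_k)<0$. The function
$$G(p)=d_k\int\kappa_k(z)(e^{pz\cdot\nu_k}-1)\,dz-p$$
is smooth and attains its minimum over $\RR$ at some $p_0$. For a Lipschitz $2\pi$-periodic function $S$ and small $\eps>0$, let
$$Z_S(t,x)=\exp\int_0^{x\cdot\nu_k+t}S(\eps s)\,ds .$$
Since $\kappa_k$ has compact support,
$$(-\partial_t+\cD_k)Z_S=\big[G\big(S(\eps(x\cdot\nu_k+t))\big)+O(\eps)\big]Z_S$$
uniformly. Take $S_0=(|p_0|+1)\sin$ and $S_1=\min\{S_0,p_0\}$. Then $G(S_1)\le G(S_0)$, and $S_1$ has a negative mean, which we call $-\mu$. Define
$$a_k(t,x)=\frac\mu2-G\big(S_0(\eps(x\cdot\nu_k+t))\big).$$
This function is smooth and has period $2\pi/\eps$ in $t$ and in $x_1$. Both $Z_{S_0}$ and $e^{\mu(x\cdot\nu_k+t)}Z_{S_1}$ are test functions. Proposition \ref{spec}(1) gives
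$$\lambda_k(a_k)\ge\frac\mu2-O(\eps),\qquad\lambda_k(\nu_k,\mu,a_k)\le-\frac\mu2+O(\eps).$$
Fix one small $\eps$ for both values of $k$. Then (HB1) holds, and $\alpha<0<\beta$ for $\xi={\bf e}_1$.

Take $b_1=c_2=1$, which determines $u^*$ and $v^*$. Take a constant $b_2$ so large that $\gamma>0$ and $\Gamma(\alpha)=\beta$. Choose $\delta\in(0,\frac12)$ with $\lambda_2(a_2-(1-2\delta)b_2u^*)<0$, and then a constant $c_1>0$ with $c_1(v^*+1)\le\delta u^*$.

It remains to check (HB2). The test function $u^*$ shows that $\lambda_1(a_1-c_1v^*)\ge\lambda_1(a_1-\delta u^*)>0$. The logistic equation with growth rate $a_1-\delta u^*$ has the periodic solution $(1-\delta)u^*$. Consider a solution of \eqref{main} with nonnegative, continuous, periodic data and $u(0,\cdot)\not\equiv0$. Eventually $v\le v^*+1$, so eventually $u\ge(1-2\delta)u^*$, and therefore $v\to0$. The same comparison with arbitrarily small $\delta$, together with the logistic upper bound for $u$, gives $u-u^*\to0$.

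Theorem \ref{thm1}(2) now yields $\cinf=\alpha<0<\beta=\csup$.
\end{proof}

In the second example, the invader is swept backwards but stays forever on a null set of refuges.

\begin{proof}[Proof of Theorem \ref{thm3}(2)]
Let $d_1=d_2=1$ and $\kappa_1=\kappa_2=\kappa$, where $\kappa$ is positive exactly on $(-3,3)$ and $\int\kappa(z)e^{-z}dz\le\frac15$. This holds when nearly all the mass of $\kappa$ lies near $z=2$. Take
$$a_1=\tfrac85,\qquad a_2=b_1=c_1=c_2=1,\qquad b_2=b(x).$$
Here $b$ is continuous and $1$-periodic, $b(0)=10$, and $1\le b<10$ off the integers. It is specified further below.

We have $u^*=\frac85$, $v^*=1$ and $\beta<0<\alpha$. The two spectral inequalities in (HB2) are immediate. The function $e^{3t/5}v$ is a subsolution of the linear equation $Z_t=\cD_1Z+(\frac85-u-v)Z$, which $u$ solves. So periodic solutions with $u(0,\cdot)\not\equiv0$ satisfy $v\le Ce^{-3t/5}u$ for $t\ge1$, and (HB2) follows.

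System \eqref{frozen} is the case $f=0$ of
\begin{equation}\label{forced}
p'=f+p(\tfrac35-p-q),\qquad q'=1-f-q(bp+q).
\end{equation}
For $b=10$ it has the equilibrium $(\frac4{15},\frac13)$, so $x=0$ is a refuge. By Theorem \ref{thm1}(3), it suffices to choose $b$ so that $\cinf<0$.

For a constant $b<10$, there is no equilibrium in the quadrant with $p>0$. Indeed, it would satisfy $1-q^2=bq(\frac35-q)<6q-10q^2$, that is, $(3q-1)^2<0$. The orbit of $(\frac85,0)$ is monotone, so it tends to $(0,1)$. By comparison, $(0,1)$ attracts the rectangle $[0,\frac85]\times[0,1]$ uniformly.

Now let $(p_b,q_b)$ solve \eqref{forced} with $f=e^{-t/10}$ and initial value $(\frac85,0)$. It stays in the rectangle. Its limit set is invariant under the unforced system, so it equals $\{(0,1)\}$. The eigenvalues at $(0,1)$ are $-\frac25$ and $-2$. Hence
$$\Psi(b)=\sup_{t\ge0}e^{t/10}\max\{p_b(t),1-q_b(t)\}$$
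is finite for $1\le b<10$. It is at least $\frac85$, and it is nondecreasing in $b$ by comparison.

We can therefore choose $b(x)$ so that $I=\int_{[0,1]\cap\{b>1\}}\Psi(b(x))\,dx$ is as small as we please. To do so, take $1=b^{(0)}<b^{(1)}<\cdots\to10$ and $\frac12>x_0>x_1>\cdots\to0$ with $\sum_jx_j\Psi(b^{(j+1)})$ small. Set $b(\pm x_j)=b^{(j)}$, interpolate linearly, and put $b=1$ for $x_0\le|x|\le\frac12$. We require $6I\max_z\kappa(z)e^{-z}\le\frac1{20}$.

Let $w$ be the solution with datum $\Phi^{-1}$. Put $W=\max\{u,1-v\}$ and $\mathcal E=e^{-x-t/10}$, so that $W\le\mathcal E$ at $t=0$. At each $x$, the pair $(u,v)$ solves \eqref{forced}, with $f$ replaced by $\cK_1u$ in the first equation and by $\cK_1(1-v)$ in the second. Suppose that $\cK_1W\le\frac3{10}\mathcal E$ on $[0,t_1]\times\RR$. We derive two bounds for $0\le t\le t_1$.
\begin{itemize}
\item Let $b(x)=1$. If $W=u$, then $u+v\ge1$ and $u_t\le\frac3{10}\mathcal E-\frac25W$. If $W=1-v$, then $u+v\le1$ and $(1-v)_t\le\frac3{10}\mathcal E-W$. Since $\mathcal E_t=\frac3{10}\mathcal E-\frac25\mathcal E$, we get $W\le\mathcal E$.
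\item Let $1<b(x)<10$. For $t\le-10x$ we have $W\le\frac85\le\Psi(b(x))\mathcal E$. For $t\ge\max\{0,-10x\}$, comparison gives $w(t,x)\preceq(p_{b(x)},q_{b(x)})(t+10x)$; the ordering holds at the first of these times because $w(0,x)=(0,1)$ when $x>0$. In both cases $W\le\Psi(b(x))\mathcal E$.
\end{itemize}
Integrating against the kernel gives $\cK_1W\le(\frac15+\frac1{20})\mathcal E=\frac14\mathcal E$ on $[0,t_1]\times\RR$.

By Lemma \ref{local} and the equations, $W+|u_t|+|v_t|\le Ce^{-x}$ on bounded time intervals. So $\sup_x\cK_1W/\mathcal E$ is continuous in $t$. It is at most $\frac15$ at $t=0$, and by the above it can never reach $\frac3{10}$. Thus $u\le\mathcal E$ for all $t\ge0$ wherever $b=1$. This gives $\cinf\le-\frac1{10}$.
\end{proof}

\section{Linear Determinacy and the Proof of Theorem \ref{thm4}}

As in \cite{LLW,KRS}, we use exponential supersolutions. Comparing them within a linear system avoids truncation, and with it the hypothesis $b_2u^*\ge c_2v^*$. The following lemma allows $\cD_1\ne\cD_2$.

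\begin{lemma}\label{lin}
Let $\mu>0$ and $c\in\RR$. Suppose that test functions $\phi$ and $\psi$ satisfy $c_1\psi\le b_1\phi$ and
\begin{align*}
(-\partial_t+\cD_{1,\xi,\mu}+a_1-c_1v^*)\phi&\le c\mu\phi,\\
(-\partial_t+\cD_{2,\xi,\mu}+a_2-c_2v^*)\psi+v^*(b_2\phi-c_2\psi)^+&\le c\mu\psi .
\end{align*}
Then $\csup\le c$.
\end{lemma}

\begin{proof}
Let $(u,v)$ be admissible. The pair $(Y,Z)=(u,v^*-v)$ solves the linear cooperative system
\begin{align*}
Y_t&=\cD_1Y+(a_1-c_1v^*)Y+u\,(c_1Z-b_1Y),\\
Z_t&=\cD_2Z+(a_2-c_2v^*)Z+v\,(b_2Y-c_2Z),
\end{align*}
in which $u$ and $v$ are regarded as coefficients. Since $u\ge0$ and $0\le v\le v^*$, the pair $Ce^{-\mu(x\cdot\xi-ct)}(\phi,\psi)$ is a supersolution. For large $C$ it dominates $(Y,Z)$ at $t=0$, and hence for all $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
(1) Let $c>\bar c$, and let $\mu$ attain the minimum defining $\bar c$. Proposition \ref{spec}(2) gives a test function $\phi$ satisfying the first displayed inequality of Lemma \ref{lin}. By (HL), $\psi=\phi/\varrho(t)$ satisfies the other two conditions. Thus $\csup\le\bar c$, and \eqref{easy} completes the proof.

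(2) Solutions with fixed data are nondecreasing in $K$ for $\preceq$, and $u$ is bounded above by a logistic solution that does not depend on $K$. Hence (HB2) persists and $\cinf$ is nondecreasing in $K$.

To prove left continuity, fix $K$, take $c<\cinf$, and define $\Phi^y$ with $\theta=\frac12$. For some $n$, we have $Q^n\Phi^0\succeq\omega_{3/4}$ for $x\cdot\xi\le cnT+D$. By Lemma \ref{local}, the same inequality holds with $\omega_{1/2}$ for all nearby values of $K$. For those values, lattice translations give $Q^n\Phi^y\succeq\Phi^{y+cnT}$ for all $y$. Lemma \ref{conv}(1) then gives $\cinf\ge c$.

Finally, let $s<\alpha$. Take $\tau,R,\eps$ from Lemma \ref{growth} with $k=1$, $\nu=\xi$, $a=a_1$, $r=0$ and $b_0$ large. They do not depend on $K$. Fix a small $\eta\in(0,\eps]$, and consider data in $\Sigma$ with $u(0,x)\ge\eta$ for $x\cdot\xi\le y$. Let $0<t_1<\tau$. By \eqref{pos}, $u\ge\sigma_1$ for $t_1\le t\le\tau$ and $x\cdot\xi\le y+R$, where $\sigma_1>0$ is independent of $K$, $y$ and the data. Integrating the equation for $v$ in time gives $K\int_0^\tau b_2uv\,dt\le C$. Hence
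$$\int_0^\tau c_1v\,dt\le Ct_1+\frac{C}{K\sigma_1}\qquad\text{for }x\cdot\xi\le y+R .$$
This is at most $\eps$ if we take first $t_1$ small and then $K$ large. Lemma \ref{growth} with $h=c_1v$ can then be iterated, and it gives $u(n\tau,x)\ge\eta$ for $x\cdot\xi\le y+sn\tau$. By Lemma \ref{conv}(1), $\cinf\ge s$ for large $K$.

Thus $\cinf\to\alpha$ as $K\to\infty$. The last assertion follows from $\bar c\le\cinf$ and $\bar c<\alpha$.
\end{proof}

\section{Remarks on Remaining Questions}

Theorem \ref{thm1} determines $\csup$ in all cases, either explicitly or in terms of $\cinf$. When $\alpha\ge\beta$, it gives only bounds for $\cinf$. Theorem \ref{thm4} shows that this speed can equal $\bar c$ and can be arbitrarily close to $\alpha$. Condition (HL) is sufficient for the first possibility. We do not claim that it is necessary, and we have no formula for $K^*$. For the threshold problem with random dispersal and constant coefficients, see \cite{MXZ}.

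We have not constructed traveling waves. In particular, we do not address the question, raised in \cite{FZ17}, of a wave with the critical speed when the dispersal rates are not large.

\end{document}
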